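\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\rigdim}{rig.dim}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\KZ}{KZ}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\lra}{\longrightarrow}
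\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Rigidity dimensions of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a non-simple block, over $\C$, of the Hecke algebra of a finite Coxeter group or of an Ariki--Koike algebra. Let $c$ be the least rank of a parabolic subalgebra over which some $B$-module is not projective. We prove that the rigidity dimension of $B$ is $2c$ if $c\geq 2$, and is $2$ or $3$ if $c=1$. For $c\geq2$ this shows that rational Cherednik algebras provide best possible resolutions of $B$. For Coxeter groups the upper bound holds in every characteristic.
\end{abstract}

\section{Introduction}

Chen, Fang, Kerner, Koenig and Yamagata \cite{CFKKY} attach to a finite dimensional algebra $\Lambda$ its {\em rigidity dimension}
$$\rigdim\Lambda:=\sup\left\{\domdim\End_{\Lambda}(M)\left|\begin{array}{l}
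M\mbox{ is a generator-cogenerator,}\\
\gldim \End_{\Lambda}(M)<\infty \end{array}\right.\right\}.$$
The algebras $\End_\Lambda(M)$ occurring here are called resolutions of $\Lambda$. The larger its dominant dimension, the more cohomology a resolution shares with $\Lambda$. The definition was modelled on Schur algebras and Rouquier's quasi-hereditary covers \cite{Rou}, which resolve Hecke algebras. Category $\OO$ of the rational Cherednik algebra gives such a resolution for a general reflection group \cite{GGOR}. This raises a basic question: are these resolutions the best ones?

Most of the known exact values concern representation-finite algebras \cite{CX,HY,BHH}. In particular, Hu and Yin \cite{HY} treat the self-injective Nakayama algebras $A_{n,m}$ with $m\geq n$. Their formula $\rigdim A_{n,n+1}=2n$ covers Brauer tree algebras of multiplicity one, which are the simplest non-simple blocks of Hecke algebras. For larger blocks of type $A$, the dominant dimensions of Schur and $q$-Schur algebras \cite{FK,FM} give lower bounds. Non-nilpotent Hochschild classes give upper bounds \cite{CFKKY}, and Linckelmann's finite generation theorem \cite{Lin} supplies such classes in classical types, under restrictions on the parameters.

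An upper bound has to control every generator-cogenerator. Hecke algebras are usually wild, so one cannot argue on the Auslander--Reiten quiver as in \cite{HY}. Nor is there a general reason for self-extensions to exist: a symmetric algebra can have a non-projective module with none in any positive degree \cite{OAI}. Our first result locates a self-extension of each non-projective module. For a Hecke algebra $H$ with standard parabolic subalgebras $H_I$, and a non-projective $H$-module $M$, put
$$c(M):=\min\{|I| \mid M\mbox{ is not projective over }H_I\}.$$
For a non-simple block $B$ of $H$, let $c(B)$ be the minimum of $c(M)$ over the non-projective $B$-modules.

\begin{Theo}\label{theo-modules}
Let $H$ be the Hecke algebra of a finite Coxeter group over an algebraically closed field, with arbitrary non-zero parameters. Let $M$ be a non-projective $H$-module and $c=c(M)$. Then $\Ext_H^{2c}(M,M)\neq 0$. If $\Ext^2_H(M,M)=0$, then also $\Ext_H^{2c-1}(M,M)\neq0$.

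Consequently $\rigdim B\leq\max\{3,2c(B)\}$ for every non-simple block $B$ of $H$.
\end{Theo}

The main result is the following.

\begin{Theo}\label{theo-main}
Let $H$ be the Hecke algebra of a finite Coxeter group or an Ariki--Koike algebra, over $\C$ and with arbitrary non-zero parameters. Let $B$ be a non-simple block of $H$. If $c(B)\geq 2$, then
$$\rigdim B=2c(B),$$
and this value is attained by the Ringel dual of the corresponding block of category $\OO$. If $c(B)=1$, then $\rigdim B\in\{2,3\}$.
\end{Theo}

The Ringel dual of category $\OO$ is again a category $\OO$ \cite[Section 4]{GGOR}. So for $c(B)\geq2$ no resolution, quasi-hereditary or not, improves on the one coming from a Cherednik algebra. The numbers are easy to compute.

\begin{Koro}\label{coro-values}
Let the ground field be $\C$.

$(1)$ Let $W$ be a Weyl group, and let $q$ be a primitive $e$-th root of unity, where $e\geq3$ divides a degree of $W$. Then $\rigdim H_q(W)$ is twice the least rank of a parabolic subgroup having a degree divisible by $e$. See Table \ref{table-rd}.

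$(2)$ For a non-semisimple Ariki--Koike algebra $H=H_n(q;Q_1,\dots,Q_r)$, let $c$ be the least element of
$$\{e-1\mid q\mbox{ has order }e,\ 2\leq e\leq n\}\cup\{|d|+1\mid |d|<n,\ q^dQ_a=Q_b\mbox{ for some }a\neq b\}.$$
If $c\geq2$, then $\rigdim H=2c$.

$(3)$ If $q$ has order $e\geq3$, then every non-simple block of $H_q(\Sym_n)$ has rigidity dimension $2e-2$. If $q$ has infinite order and $d\geq1$, then every non-simple block of $H_n(q;1,q^d)$ has rigidity dimension $2d+2$.
\end{Koro}

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
\hline
$W$ & $e\geq 3$ & $\rigdim H_q(W)$\\
\hline
$A_{n-1}$ & $e\leq n$ & $2e-2$\\
$B_n$, $D_n$ & $e$ odd, $e\leq n$ & $2e-2$\\
$B_n$ & $e$ even, $e\leq 2n$ & $e$\\
$D_n$ & $e$ even, $e\leq 2n-2$ & $e+2$\\
\hline
$E_8$ & $3$ & $4$\\
 & $4$ & $6$\\
 & $5,6$ & $8$\\
 & $8$ & $10$\\
 & $7,9,10,12$ & $12$\\
 & $14,18$ & $14$\\
 & $15,20,24,30$ & $16$\\
\hline
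\end{tabular}
\caption{}\label{table-rd}
\end{table}

We do not decide between $2$ and $3$ when $c(B)=1$, and we do not treat the remaining complex reflection groups. We also do not settle the question of \cite{CFKKY} whether every non-semisimple algebra has finite rigidity dimension.

The proof has three steps. First we write down an explicit cocycle in the tensor square of the bimodule Coxeter complex of Linckelmann and Schroll \cite{LS}. It should be thought of as the class of the codimension $c$ flats of the complexified reflection arrangement. The use of such characteristic classes in group cohomology goes back to Venkov \cite{Ven}. Next, tilting modules in category $\OO$ give the matching lower bound, by the doubling mechanism found by Fang and Koenig \cite{FK}. Finally, we deform a highly rigid generator of an Ariki--Koike block until the algebra becomes one of Coxeter type. Kringeland \cite{Kri} recently lifted rigid generators in a similar way to study cluster tilting modules over blocks of finite groups.

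Section 2 fixes notation. Theorem \ref{theo-modules} is proved in Section 3. Theorem \ref{theo-main} and Corollary \ref{coro-values} are proved in Section 4, except for one character computation, Proposition \ref{prop-basic}, which is postponed to the Appendix.

\section{Preliminaries}

Unless a base ring is named, algebras are finite dimensional over an algebraically closed field $k$, and modules are finitely generated left modules. The {\em rigidity degree} $\rd(M)$ of a module $M$ is the supremum of the integers $m\geq0$ with $\Ext^i(M,M)=0$ for $1\leq i\leq m$. M\"uller \cite{Mul} showed that $\domdim\End_\Lambda(M)=\rd(M)+2$ for a generator-cogenerator $M$. Over a symmetric algebra every generator is a cogenerator, so in that case
$$\rigdim\Lambda=2+\sup\{\rd(M)\mid M\mbox{ is a generator and }\gldim\End_\Lambda(M)<\infty\}.$$
Rigidity dimension is a Morita invariant. It is infinite for semisimple algebras, and for a product of algebras it is the minimum over the factors \cite{CFKKY}.

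Let $R$ be a commutative ring and $(W,S)$ a finite Coxeter system. Let $q_s\in R^\times$, $s\in S$, be parameters that agree on conjugate reflections. The Hecke algebra $H$ has a basis $T_w$, $w\in W$, with $T_wT_{w'}=T_{ww'}$ when the lengths add, and $(T_s-q_s)(T_s+1)=0$. We write $H_q(W)$ when all $q_s$ equal $q$.

For $r\geq2$ and $q,Q_1,\dots,Q_r\in R^\times$, the Ariki--Koike algebra $H=H_n(q;Q_1,\dots,Q_r)$ is the Hecke algebra of $W=G(r,1,n)$. It has generators $T_s$, $s\in S=\{0,\dots,n-1\}$, subject to the braid relations of type $B_n$ and
$$(T_0-Q_1)\cdots(T_0-Q_r)=0,\qquad (T_s-q)(T_s+1)=0\quad(s>0).$$
Rescaling $T_0$ shows that for $r=2$ it is a Hecke algebra of Coxeter type $B_n$.

In both cases $H_I$ is the subalgebra generated by the $T_s$ with $s\in I\subseteq S$. In the second case it is a tensor product of an algebra $H_m(q;Q_1,\dots,Q_r)$ with $m\leq|I|$ and algebras $H_q(\Sym_{m'})$ with $m'\leq|I|+1$. The algebra $H$ is free over $H_I$ on either side. It has a symmetrizing form which restricts to a symmetrizing form of $H_I$, so $H_I$ is a direct summand of $H$ as an $H_I$-bimodule. See \cite{GP,AK,MM}.

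\begin{Lem}\label{lem-c}
Let $H$ be one of these algebras over $k$, and let $B$ be a non-simple block.

$(1)$ If every $B$-module has a finite resolution by modules in $\add(M)$, where $M$ is a $B$-module, then $c(M)=c(B)$. This applies to every generator $M$ with $\gldim\End_B(M)<\infty$.

$(2)$ The minimum of $c(B)$ over the non-simple blocks is the least $|I|$ for which $H_I$ is not semisimple.
\end{Lem}

\begin{proof}
(1) If $M$ is projective over $H_I$, then every $B$-module has finite projective dimension over the symmetric algebra $H_I$, and so is projective over it. For the last assertion, a finite projective resolution of $\Hom_B(M,X)$ over $\End_B(M)$ yields a finite $\add(M)$-resolution of $X$.

(2) Every $H_I$-module $X$ is a direct summand of the restriction of $H\otimes_{H_I}X$.
\end{proof}

\section{Self-extensions of modules over Hecke algebras}\label{sec-ext}

In this section $(W,S)$ is a finite Coxeter system. We first work over an arbitrary commutative ring $R$, and all constructions commute with base change.

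Let $V$ be the geometric representation of $W$, with simple roots $\alpha_s$. For $I\subseteq S$, put $\Delta_I=\{\alpha_s\mid s\in I\}$ and let $V_I$ be its span. Let $w_I$ be the longest element of $W_I$, and let $X_I$ be the set of $x\in W$ with $\ell(xs)>\ell(x)$ for all $s\in I$. Order $S$, and let $\omega_I\in\bigwedge V$ be the ordered product of the roots in $\Delta_I$. For $s\notin I$, define a sign by $\alpha_s\wedge\omega_I=[s:I]\,\omega_{I\cup\{s\}}$. We abbreviate $\otimes_{H_I}$ to $\otimes_I$.

Consider the complex of $H$-bimodules
$$C^p=\bigoplus_{|I|=p}H\otimes_IH,\qquad \partial(a\otimes_Ib)=\sum_{s\notin I}[s:I]\;a\otimes_{I\cup\{s\}}b,$$
and its tensor square
$$D=C\otimes_HC,\qquad D^p=\bigoplus_{|I|+|J|=p}H\otimes_IH\otimes_JH.$$
The cohomology of $C$ was determined in \cite{LS}. We include a proof that covers arbitrary parameters.

\begin{Lem}\label{lem-coxeter}
There is a map of complexes of bimodules $\eta:H\to D$ such that $\eta\otimes 1:M\to D\otimes_HM$ is a quasi-isomorphism for every $H$-module $M$.
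\end{Lem}

\begin{proof}
As a right $H$-module, $H\otimes_IH$ is free on the elements $T_x\otimes_I1$ with $x\in X_I$. Filter $C$ by the length of $x$. If $x\notin X_{I\cup\{s\}}$, then $T_x\otimes_{I\cup\{s\}}1$ lies in a lower step of the filtration. The associated graded complex is therefore a direct sum over $x\in W$. The summand for $x$ is $H$ tensored with the augmented cochain complex of the simplex on $\{s\mid\ell(xs)>\ell(x)\}$. This is acyclic unless $x=w_0:=w_S$. Hence $C$ has cohomology only in degree $0$, and taking the coefficient of $T_{w_0}$ in the left factor identifies this cohomology with $H$ as a right module.

Put $\xi=\sum_{w\in W}(-1)^{\ell(w)}T_w\otimes T_w^{-1}\in C^0$. In $H\otimes_{\{s\}}H$ the terms for $w$ and $ws$ cancel, so $\partial\xi=0$. The coefficient of $T_{w_0}$ in $\xi$ is a unit. Thus $\xi$ is a free generator of the cohomology, and $h\xi=\xi\sigma(h)$ for an algebra endomorphism $\sigma$ of $H$. The coefficient of $T_{w_0}$ in $T_s\xi$ is
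$$(-1)^{\ell(w_0)}\big((q_s-1)T_{w_0}^{-1}-T_{sw_0}^{-1}\big)=(-1)^{\ell(w_0)}T_{w_0}^{-1}(q_s-1-T_s).$$
So $\sigma(T_s)=q_s-1-T_s$ and $\sigma^2=1$. It follows that $\eta(h)=(\xi\otimes\xi)h$ is a bimodule map.

The inclusion $\xi H\to C$ is a quasi-isomorphism between bounded complexes of free right modules, and hence a homotopy equivalence of such complexes. Applying this to each tensor factor of $D$ proves the lemma.
\end{proof}

The symmetrizing form $\tau$ of $H$ satisfies $\tau(T_{x^{-1}}T_y)=\delta_{x,y}q_x$, where $q_x$ is the product of the parameters along a reduced word for $x$. Let $\pr_I:H\to H_I$ be the $H_I$-bimodule projection killing all $T_w$ with $w\notin W_I$. It is characterized by $\tau(\pr_I(a)b)=\tau(ab)$ for $b\in H_I$. For $x,y\in X_I$ we have $\pr_I(T_{x^{-1}}T_y)=\delta_{x,y}q_x$. Therefore
$$\mu_I(a\otimes_Ib)(h)=a\pr_I(bh)$$
defines a bimodule isomorphism from $H\otimes_IH$ to the endomorphism ring of the right $H_I$-module $H$. The identity corresponds to
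$$\kappa_I=\sum_{x\in X_I}q_x^{-1}T_x\otimes_IT_{x^{-1}}.$$
In particular $\kappa_I$ commutes with $H$.

Let $N(I,J)=\{u\in W\mid u\Delta_J=\Delta_I\}$. For $u\in N(I,J)$ and $t\in J$ we have $T_uT_t=T_{utu^{-1}}T_u$, so $T_uH_JT_u^{-1}=H_I$.

\begin{Lem}\label{lem-casimir}
Let $u\in N(I,J)$. The map $H\otimes_JH\to H\otimes_IH$, $a\otimes b\mapsto aT_u^{-1}\otimes T_ub$, sends $\kappa_J$ to $\kappa_I$.
\end{Lem}

\begin{proof}
Since $\tau$ is a trace, the characterization of the projections gives $\pr_I(T_uaT_u^{-1})=T_u\pr_J(a)T_u^{-1}$. Hence
$$\mu_I(aT_u^{-1}\otimes T_ub)(h)=a\pr_J(bhT_u)T_u^{-1}=\mu_J(a\otimes b)(hT_u)\,T_u^{-1}.$$
So the identity is sent to the identity.
\end{proof}

For $u\in N(I,J)$ define a sign $\varepsilon(I,u,J)$ by
$$(-1)^{\ell(u)}u\,\omega_J=\varepsilon(I,u,J)\,\omega_I.$$
These signs are multiplicative under composition. The next lemma uses the elements $w_Lw_I$, familiar from Howlett's work on normalizers \cite{How}.

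\begin{Lem}\label{lem-pairing}
Fix $J,L\subseteq S$ with $|L|=|J|+1$. Consider the pairs $(s,u)$ with $s\in L$ and $u\in N(I,J)$, where $I=L\setminus\{s\}$. On this set there is an involution $(s,u)\mapsto(s^*,u^*)$ without fixed points such that, with $I^*=L\setminus\{s^*\}$,
\begin{itemize}
\item[$(1)$] $W_Lu=W_Lu^*$, and one of $u,u^*$ is the shortest element of this coset;
\item[$(2)$] $[s:I]\,\varepsilon(I,u,J)=-[s^*:I^*]\,\varepsilon(I^*,u^*,J)$.
\end{itemize}
\end{Lem}

\begin{proof}
Put $s^*=w_Lsw_L$, $v=w_Lw_I$ and $u^*=vu$. Then $v\in N(I^*,I)$, $v\neq1$ and $w_Lw_{I^*}=v^{-1}$. So we obtain an involution without fixed points.

The root $w_I\alpha_s$ is positive and lies in $V_L\setminus V_I$. Thus $v\alpha_s$ is negative and lies in $V_L\setminus V_{I^*}$, that is,
$$v\alpha_s\equiv-\lambda\alpha_{s^*}\pmod{V_{I^*}}\quad\mbox{with }\lambda>0.\eqno(*)$$
Applying $(u^*)^{-1}$ gives $u^{-1}\alpha_s\equiv-\lambda(u^*)^{-1}\alpha_{s^*}$ modulo $V_J$. Neither of these two roots lies in $V_J$, so one of them is positive. Hence one of $u^{-1}$, $(u^*)^{-1}$ maps $\Delta_L$ to positive roots. This proves (1).

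The determinant of $v$ on $V_L$ is $(-1)^{\ell(v)}$. By $(*)$,
$$\alpha_s\wedge\omega_I=(-1)^{\ell(v)}v\alpha_s\wedge v\omega_I=-\lambda\,\varepsilon(I^*,v,I)\,\alpha_{s^*}\wedge\omega_{I^*}.$$
So $[s:I]=-\varepsilon(I^*,v,I)[s^*:I^*]$, and (2) follows by multiplicativity.
\end{proof}

Let $u\in N(I,J)$, and write $\kappa_J=\sum_ia_i\otimes_Jb_i$ and $\kappa_I=\sum_ia_i'\otimes_Ib_i'$. By Lemma \ref{lem-casimir},
\begin{equation}\label{eq-z}
z_{I,u,J}:=\sum_ia_iT_u^{-1}\otimes_IT_u\otimes_Jb_i=\sum_ia_i'\otimes_IT_u\otimes_JT_u^{-1}b_i'.
\end{equation}
This element is the image of $\kappa_J$ under a bimodule map, so it commutes with $H$. For $1\leq c\leq|S|$, put
$$z_c=\sum_{|I|=|J|=c}\ \sum_{u\in N(I,J)}\varepsilon(I,u,J)\,z_{I,u,J}\ \in D^{2c}.$$

\begin{Prop}\label{prop-cocycle}
The element $z_c$ is a cocycle.
\end{Prop}

\begin{proof}
Let $|J|=c$ and $|L|=c+1$. By the first expression in \eqref{eq-z}, the component of $\partial z_c$ in $H\otimes_LH\otimes_JH$ is
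$$\sum_{(s,u)}[s:I]\,\varepsilon(I,u,J)\sum_ia_iT_u^{-1}\otimes_LT_u\otimes_Jb_i,$$
where $(s,u)$ runs over the pairs of Lemma \ref{lem-pairing}. By part (1) of that lemma, $T_{u^*}=gT_u$ for a unit $g$ of $H_L$. So $u$ and $u^*$ give the same inner sum, and by part (2) the two terms cancel.

For the component in $H\otimes_IH\otimes_LH$, use the second expression in \eqref{eq-z} and apply Lemma \ref{lem-pairing} to the elements $u^{-1}\in N(J,I)$. Paired elements now satisfy $T_{u^*}=T_ug$ for a unit $g$ of $H_L$. Since $\varepsilon(J,u^{-1},I)=\varepsilon(I,u,J)$, the terms cancel in the same way.
\end{proof}

For an $H$-module $M$, the rule $m\mapsto z_c\otimes m$ is therefore a map of complexes of $H$-modules $M\to(D\otimes_HM)[2c]$. Composing with the inverse of the quasi-isomorphism in Lemma \ref{lem-coxeter}, we obtain a class
$$\zeta_c(M)\in\Ext_H^{2c}(M,M).$$

\begin{Prop}\label{prop-nonzero}
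Let $R=k$, let $M$ be non-projective, and let $c=c(M)$. Then $\zeta_c(M)\neq0$.
\end{Prop}

\begin{proof}
Choose $K\subseteq S$ with $|K|=c$ such that $M$ is not projective over $H_K$. Let $C_K$ be the complex $C$ for the algebra $H_K$. Define $\rho:C\to C_K\otimes_KH$ by
$$\rho(a\otimes_Ib)=\begin{cases}\pr_K(a)\otimes_Ib,& I\subseteq K;\\0,&\mbox{otherwise}.\end{cases}$$
This is a map of complexes of $H_K$-$H$-bimodules. Applying it to both tensor factors gives a map of complexes of $H_K$-modules
$$D\otimes_HM\lra X:=C_K\otimes_KC_K\otimes_KM.$$
The last non-zero term of $X$ is $X^{2c}=M$. In this degree our map is $a\otimes_Kh\otimes_Km\mapsto\pr_K(a)\pr_K(h)m$ on the summand indexed by $(K,K)$, and zero on the others. Since $N(K,K)\cap W_K=\{1\}$, it sends $z_c\otimes m$ to
$$\sum_{x\in X_K}q_x^{-1}\pr_K(T_x)T_{x^{-1}}m=m.$$

Suppose that $\zeta_c(M)=0$. Then the inclusion $M[-2c]\to X$ of the last term is zero in the derived category of $H_K$. So a shift of $M$ is a direct summand of its cone $X/X^{2c}$. The terms of this cone are sums of modules $H_K\otimes_IH_K\otimes_JM$ with $I,J\subseteq K$ and $(I,J)\neq(K,K)$. They are all projective, because $M$ is projective over every proper parabolic subalgebra of $H_K$. Thus $M$ has finite projective dimension over $H_K$, and is projective over it. This is a contradiction.
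\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-modules}]
The first assertion is Proposition \ref{prop-nonzero}.

Let $R$ be $k[[t]]$ if $k$ has characteristic zero, and the ring of Witt vectors of $k$ otherwise. Let $\pi$ be a uniformizer. The discriminant of the regular trace form of the Hecke algebra is an integer polynomial in the parameters, and it is non-zero when all of them equal $1$. We can therefore lift the parameters to $R$ so that the resulting algebra $H_R$ is semisimple over the fraction field.

Suppose that $\Ext^2_H(M,M)=0$. By \cite[Proposition 1.6]{ADS}, $M$ lifts to an $R$-free $H_R$-module $\widetilde M$. The terms of $D\otimes_{H_R}\widetilde M$ are $R$-free, so $\zeta_c(\widetilde M)$ reduces to $\zeta_c(M)\neq0$. Hence $\Ext^{2c}_{H_R}(\widetilde M,\widetilde M)$ is a non-zero torsion $R$-module. The exact sequence
$$\Ext^{2c-1}_{H_R}(\widetilde M,M)\lra\Ext^{2c}_{H_R}(\widetilde M,\widetilde M)\stackrel{\pi}{\lra}\Ext^{2c}_{H_R}(\widetilde M,\widetilde M)$$
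shows that $\Ext^{2c-1}_H(M,M)\cong\Ext^{2c-1}_{H_R}(\widetilde M,M)$ is non-zero.

In all cases, then, $\rd(M)\leq\max\{1,2c(M)-2\}$. The bound on $\rigdim B$ follows from Lemma \ref{lem-c}(1).
\end{proof}

\section{Rigidity dimensions of blocks}\label{sec-blocks}

From now on $H$ is as in Theorem \ref{theo-main}, and $B$ is a non-simple block of $H$.

\subsection{Good generator-cogenerators from category $\OO$}

Let $\hh$ be the complex reflection representation of $W$. Choose Cherednik parameters that exponentiate to the parameters of $H$, after rescaling the generators. Objects of the category $\OO$ of the rational Cherednik algebra are finitely generated over $\C[\hh]$, and their supports are unions of strata of the reflection arrangement. An object with support different from $\hh$ is called {\em torsion}. For a projective object $P$, let $\ch P=\sum_\chi(P:\Delta(\chi))\chi$ be the character of $W$ recording its standard multiplicities. We use the following facts.

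\begin{itemize}
\item[(O1)] \cite[Sections 2, 3 and 5]{GGOR} $\OO$ is a highest weight category, in which $\Delta(\chi)$ and $\nabla(\chi)$ have the same composition factors. There is an exact functor $\KZ$ that identifies the category of $H$-modules with the quotient of $\OO$ by the torsion objects. It is represented by a projective-injective object $P_{\KZ}$, is fully faithful on projectives, and induces a bijection on blocks.

\item[(O2)] \cite[Section 4]{GGOR} Let $\TT$ be a tilting object, and let $L$ have support of codimension $j$. Then $\Ext^i_\OO(\TT,L)=0=\Ext^i_\OO(L,\TT)$ for $i<j$. Indeed, Ringel duality for $\OO$ is Grothendieck duality over $\C[\hh]$, up to exact dualities that preserve dimensions of supports.

\item[(O3)] \cite[Section 3]{BE}, \cite[Theorem 2.1]{Shan} For $I\subseteq S$ there is an exact functor $\Res_I$ from $\OO$ to the category $\OO_I$ of $W_I$. It preserves projectives, induces restriction on the characters $\ch P$, and corresponds under $\KZ$ to restriction to $H_I$. If the stratum with stabilizer $W_I$ is of maximal dimension in the support of $L$, then $\Res_IL$ is non-zero and finite dimensional.

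\item[(O4)] \cite[Section 5]{Rou} Let $R$ be the completed local ring of the parameter space at the given point. If $P$ is projective, then $\KZ(P)$ lifts to an $R$-free $H_R$-module whose character over the fraction field is $\ch P$.
\end{itemize}

In (O4), generic characters are identified with characters of $W$ by Tits' deformation theorem. This identification is compatible with parabolic restriction. Let $\OO_B$ be the block of $\OO$ corresponding to $B$, and let $\TT$ be the sum of its indecomposable tilting objects.

\begin{Prop}\label{prop-lower}
The module $M=\KZ(\TT)$ is a generator of $B$ with $\End_B(M)\cong\End_\OO(\TT)$ and $\rd(M)\geq2c(B)-2$. In particular $\rigdim B\geq2c(B)$.
\end{Prop}

\begin{proof}
Since $B$ has infinite global dimension, $\OO_B$ contains a simple torsion object. Choose one, $L$, whose support has the least possible codimension $j$. Then $j\geq1$.

We first show that $j\geq c(B)$. By (O3) there is a subset $I$ with $|I|=j$ such that $\Res_IL$ is non-zero and torsion. Let $P$ be the projective cover of $L$. The projective object $\Res_IP$ maps onto $\Res_IL$, so it does not lie in the additive closure of the object $P_{\KZ}$ of $\OO_I$. As $\KZ$ is fully faithful on projectives, $\KZ(\Res_IP)$ is not projective. Thus $\KZ(P)$ is not projective over $H_I$, and $c(B)\leq j$.

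Write $\OO_B$ as the module category of an algebra $E$. Up to Morita equivalence, $B=fEf$ for an idempotent $f$, and $\KZ(X)=fX$. For $E$-modules $X,Y$, put
$$\Phi(X,Y)=\RHom_E\big(\operatorname{Cone}(Ef\otimes^{\mathbf L}_BfX\to X),\,Y\big).$$
There is a triangle
$$\Phi(X,Y)\lra\RHom_E(X,Y)\lra\RHom_B(fX,fY)\lra\Phi(X,Y)[1].$$
The complex $\Phi(X,Y)$ has no cohomology in negative degrees. It vanishes if $X$ is the projective cover of a non-torsion simple object. It also vanishes if $Y$ is the injective hull of one, because the cohomology of the cone is killed by $f$.

By (O2), the first $j$ terms of the minimal projective resolution of $\TT$ are sums of such projective covers. Likewise, the first $j$ terms of its minimal injective resolution are sums of such injective hulls. Dimension shifting in both variables gives
$$\Phi(\TT,\TT)\cong\Phi(\Omega^j\TT,\Omega^{-j}\TT)[-2j].$$
This complex has no cohomology below degree $2j$. So $\Ext^i_E(\TT,\TT)\to\Ext^i_B(M,M)$ is bijective for $i\leq2j-2$. Therefore $\rd(M)\geq2j-2$, and $\End_B(M)$ is the Ringel dual $\End_E(\TT)$, which has finite global dimension. Finally, $Ef$ is projective-injective and thus lies in $\add(\TT)$. Hence $M$ is a generator.
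\end{proof}

Together with Theorem \ref{theo-modules}, this proves Theorem \ref{theo-main} for Coxeter groups.

\subsection{Deforming generator-cogenerators}

In this subsection $R$ is a formal power series ring over $\C$ in finitely many variables, with maximal ideal $\mathfrak m$. Let $A$ be a symmetric $R$-algebra that is free of finite rank. A subscript denotes base change, and $\C$ stands for $R/\mathfrak m$.

\begin{Lem}\label{lem-deform}
Let $R\to F$ be a homomorphism to an algebraically closed field, and let $m\geq4$ be an integer. If $\rigdim A_\C\geq m$, then $\rigdim A_F\geq m$.
\end{Lem}

\begin{proof}
Choose $M=A_\C\oplus N$ with $\rd(M)\geq m-2\geq2$ and $\gldim\End(M)<\infty$. The successive obstructions to lifting $N$ lie in the spaces $\Ext^2(N,N)\otimes\mathfrak m^i/\mathfrak m^{i+1}=0$. So $M$ lifts to an $R$-free module $\widetilde M=A\oplus\widetilde N$.

Let $P_\bullet$ be a resolution of $\widetilde M$ by finitely generated free $A$-modules. Then $\Hom_A(P_\bullet,\widetilde M)$ is a complex of finitely generated free $R$-modules. After base change to any field it computes the self-extensions of the corresponding fibre of $\widetilde M$. Since $R$ is local, it is homotopy equivalent to a complex of free modules whose $i$-th term has rank $\dim\Ext^i(M,M)$. These terms vanish for $1\leq i\leq m-2$. It follows that $\rd(\widetilde M_F)\geq m-2$. It also follows that $E=\End_A(\widetilde M)$ is $R$-free, with $E_\C=\End(M)$ and $E_F=\End(\widetilde M_F)$.

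Resolve $E$ by finitely generated free $E\otimes_RE^{\rm op}$-modules. The syzygies are $R$-free and commute with base change. As $E_\C$ has finite global dimension and $\C$ is algebraically closed, some syzygy is projective modulo $\mathfrak m$, and is therefore projective. So $E_F$ has finite projective dimension as a bimodule, and $\gldim E_F<\infty$.
\end{proof}

\begin{Lem}\label{lem-purity}
Suppose that $A$ is semisimple over the fraction field $F_0$ of $R$. Let $Y$ be an $R$-free $A$-module such that $Y_\C$ is not projective and $\dim\End(Y_\C)=\dim\End(Y_{F_0})$. Then there is a prime $\mathfrak p$ of height one such that $Y_F$ is not projective, where $F$ is an algebraic closure of the fraction field of $R/\mathfrak p$.
\end{Lem}

\begin{proof}
Put $N=\Hom_R(Y,R)\otimes_AY$. For every field $F$ over $R$, the dual of $N_F$ is $\End(Y_F)$. The closed and generic fibres of $N$ thus have the same dimension, so $N$ is free.

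The symmetrizing form identifies $\Hom_R(Y,R)$ with $\Hom_A(Y,A)$. This gives an evaluation map $N\to\End_A(Y)=\Hom_R(N,R)$ between free modules of equal rank. Over a field $F$, its image consists of the endomorphisms of $Y_F$ that factor through a projective module. Hence $Y_F$ is projective if and only if the determinant of this map is non-zero in $F$. By assumption the determinant is a non-zero element of $\mathfrak m$. Let $\mathfrak p$ be a minimal prime over it.
\end{proof}

\subsection{Ariki--Koike algebras}

Deforming an Ariki--Koike algebra leads to two families of Coxeter type. For these we need the value of $c$ on every block.

\begin{Prop}\label{prop-basic}
Let $F$ be an algebraically closed field of characteristic zero, and let $q\in F^\times$.

$(1)$ If $q$ has order $e\geq2$, then $c(b)=e-1$ for every non-simple block $b$ of $H_q(\Sym_{n_1}\times\cdots\times\Sym_{n_r})$.

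$(2)$ If $q$ has infinite order and $d\geq0$, then $c(b)=d+1$ for every non-simple block $b$ of $H_m(q;1,q^d)$.
\end{Prop}

This is proved in the Appendix. We also use two theorems on $H_n(q;Q_1,\dots,Q_r)$ over a field. By Ariki's criterion \cite{Ari94}, it is semisimple if and only if
$$\prod_{i=1}^n(1+q+\cdots+q^{i-1})\prod_{a<b}\ \prod_{|d|<n}(q^dQ_a-Q_b)\neq0.$$
Next, suppose that the $Q_a$ are divided into groups $\mathbf Q_1,\dots,\mathbf Q_t$, and that no ratio of members of different groups is a power of $q$. Dipper and Mathas \cite{DM} showed that the algebra is then Morita equivalent to
$$\prod_{n_1+\cdots+n_t=n}H_{n_1}(q;\mathbf Q_1)\otimes\cdots\otimes H_{n_t}(q;\mathbf Q_t).$$
In both statements, a single parameter $Q_a$ gives a Hecke algebra of type $A$.

\begin{proof}[Proof of Theorem \ref{theo-main}]
Put $c=c(B)$. By Theorem \ref{theo-modules} and Proposition \ref{prop-lower}, it remains to prove that $\rigdim B\leq\max\{3,2c\}$ when $H$ is an Ariki--Koike algebra.

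Normalize $Q_1=1$, and regard $q,Q_2,\dots,Q_r$ as coordinates on the parameter space. Let $R$ be its completed local ring at the given point. The block $B$ lifts to a direct factor $B_R$ of $H_R$.

Let $P$ be a projective generator of $\OO_B$. By (O1), every $B$-module has a finite resolution in $\add(\KZ(P))$. By Lemma \ref{lem-c}(1), $\KZ(P)$ is not projective over some $H_I$ with $|I|=c$. Lift $\KZ(P)$ as in (O4), and let $Y$ be the restriction of this lift to $H_{I,R}$.

Put $P'=\Res_IP$ and $\ch P'=\sum_\psi m_\psi\psi$. By (O3) and (O4), $Y_\C\cong\KZ(P')$ and the generic character of $Y$ is $\ch P'$. By (O1),
$$\dim\End(Y_\C)=\dim\End(P')=\sum_\psi m_\psi\dim\Hom(P',\nabla(\psi))=\sum_\psi m_\psi^2.$$
So Lemma \ref{lem-purity} applies. We obtain a prime $\mathfrak p$ of height one, and a field $F$, such that $Y_F$ is not projective. In particular neither $H_{I,F}$ nor $B_F$ is semisimple.

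Apply Ariki's criterion to the tensor factors of $H_{I,F}$. There are two cases.

\smallskip
{\em Case 1: $q$ has order $e$ in $F$, with $2\leq e\leq c+1$.} Then $\mathfrak p$ is generated by $q-q_0$ for a root of unity $q_0\in\C$. The elements $Q_2,\dots,Q_r$ remain algebraically independent over $\C$ in $F$. By the theorem of Dipper and Mathas, every block of $H_F$ is Morita equivalent to a block of some $H_q(\Sym_{n_1}\times\cdots\times\Sym_{n_r})$.

\smallskip
{\em Case 2: $q^dQ_a=Q_b$ in $F$, with $a\neq b$ and $0\leq d\leq c-1$.} The element $q^dQ_a-Q_b$ has non-zero differential at the given point, so it generates $\mathfrak p$. Hence $q$ has infinite order in $F$, and no other pair of the $Q_i$ has a power of $q$ as its ratio. The factors of type $A$ in the theorem of Dipper and Mathas are now semisimple. So every block of $H_F$ is Morita equivalent to a block of some $H_m(q;1,q^d)$.

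\smallskip
In either case Proposition \ref{prop-basic} shows that a non-simple block of $B_F$ is Morita equivalent to a block $b$ of a Hecke algebra of Coxeter type with $c(b)\leq c$. Theorem \ref{theo-modules} gives $\rigdim B_F\leq\max\{3,2c\}$. By Lemma \ref{lem-deform} with $m=\max\{3,2c\}+1$, the same bound holds for $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-values}]
By Theorem \ref{theo-main} and Lemma \ref{lem-c}(2), $\rigdim H$ is twice the least rank of a non-semisimple parabolic subalgebra, provided that this rank is at least two.

For (1), the algebra $H_q(W_I)$ is semisimple if and only if $q$ is not a root of the Poincar\'e polynomial of $W_I$ \cite{GU}, that is, if and only if $e$ divides no degree of $W_I$. Table \ref{table-rd} is read off from the degrees of the irreducible parabolic subgroups. For (2), use Ariki's criterion. Part (3) follows from Theorem \ref{theo-main} and Proposition \ref{prop-basic}.
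\end{proof}

\section{Appendix: a proof of Proposition \ref{prop-basic}}

By Ariki's criterion, parabolic subalgebras of rank less than $e-1$ in (1), or less than $d+1$ in (2), are semisimple. So it suffices to find a $b$-module that is not projective over $H_J$, where $W_J=\Sym_e$ in (1) and $W_J$ has type $B_{d+1}$ in (2).

Two Specht modules lie in the same block if and only if their diagrams have the same multiset of residues \cite{LM}. By Ariki's theorem \cite{Ari96}, the generic characters of the projective modules are linear combinations of the characters obtained from the empty diagram by successive $i$-inductions.

Suppose that $\gamma$ is a virtual character of $W_J$ whose constituents all have the same multiset of residues, and whose restriction to $\Sym_{e-1}$, respectively to $B_d$, is zero. Then every $i$-restriction kills $\gamma$. By adjunction, $\gamma$ is orthogonal to the characters of the projective $H_J$-modules. A lattice with projective reduction is projective. Hence, if
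\begin{equation}\label{eq-test}
\langle\chi,\Ind\gamma\rangle=\langle\Res\chi,\gamma\rangle\neq0
\end{equation}
for an irreducible character $\chi$ of $b$, then the Specht module of $\chi$ is not projective over $H_J$. It remains to find such $\gamma$ and $\chi$.

\subsection*{Case I: type $A$}

The block $b$ is a tensor product of blocks, one of which is not simple. We may therefore assume that $r=1$. Let $\nu$ be the $e$-core of $b$, and let $w\geq1$ be its weight. Take
$$\gamma=\sum_{i=0}^{e-1}(-1)^i\chi^{(e-i,1^i)},\qquad\lambda=(\nu_1+we,\nu_2,\nu_3,\dots).$$
Each of these hooks contains every residue once, and the restriction of $\gamma$ telescopes to zero. The number $\langle\Res\chi^\lambda,\gamma\rangle$ is the value of $\chi^\lambda$ on an $e$-cycle. The partition $\lambda$ belongs to $b$ and has exactly one removable rim $e$-hook. So this value is non-zero by the Murnaghan--Nakayama rule.

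\subsection*{Case II: type $B$}

Take
$$\gamma=\sum_{a=0}^{d+1}(-1)^a\chi^{((a),(1^{d+1-a}))}.$$
Each of these bipartitions has residues $1,q,\dots,q^d$, and again the restriction telescopes to zero.

Consider the rational vector space whose basis consists of the pairs $(X,Y)$ of subsets of $\Z$ that are bounded above and contain all sufficiently negative integers. Identify $\chi^{(\lambda,\mu)}$ with the pair
$$X=\{\lambda_i-i+1\mid i\geq1\},\qquad Y=\{\mu_i-i+1+d\mid i\geq1\}.$$
On a single subset, let $\psi_k$ insert $k$ and let $\psi_k^*$ remove $k$. Each has sign $(-1)^p$, where $p$ counts the elements larger than $k$, and each gives zero when the operation is impossible. Put
$$f=\sum_{i\in\Z}\big(\psi_{i+1}\psi_i^*\otimes1+1\otimes\psi_{i+1}\psi_i^*\big),\qquad U=\sum_{k\in\Z}\psi_k\otimes\psi_k^*.$$
The operator $f$ adds a box in all possible ways, so it is induction from one rank to the next. The relations
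$$[\psi_{i+1}\psi_i^*,\psi_k]=\delta_{k,i}\psi_{i+1},\qquad[\psi_{i+1}\psi_i^*,\psi_k^*]=-\delta_{k,i+1}\psi_i^*$$
show that $f$ commutes with $U$. For $v_0=(\Z_{\leq-1},\Z_{\leq d+1})$ we have $Uv_0=\pm\gamma$.

The characters of $b$ are the pairs $(X,Y)$ with $X\cap Y$ and $X\cup Y$ fixed, and with $|X\setminus Y|=w$ and $|Y\setminus X|=w+d$ for a fixed $w$. We have $w\geq1$, because a block with only one character is simple. Let $Z=(X\cup Y)\setminus(X\cap Y)$, so that $|Z|=2w+d$. Let $\mathcal F_p$ be the span of the pairs with this union and intersection, and with $|X\setminus Y|=p$. Its basis is indexed by the $p$-subsets of $Z$, and $\mathcal F_w$ is the span of the characters of $b$.

Each basis element of $\mathcal F_{w-1}$ arises from $v_0$ by adding $m-d-1$ boxes. In particular $m\geq d+1$, and the component $v$ of $f^{m-d-1}v_0$ in $\mathcal F_{w-1}$ is non-zero. Now
$$\Ind\gamma=f^{m-d-1}\gamma=\pm Uf^{m-d-1}v_0,$$
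and $U$ preserves unions and intersections. So the component of $\Ind\gamma$ in $b$ is $\pm Uv$.

It remains to show that $U:\mathcal F_{w-1}\to\mathcal F_w$ is injective. The sign with which $U$ moves $k\in Z$ from $Y$ to $X$ is determined by the number of elements of $Z$ larger than $k$. Thus it depends only on $k$. After changing the signs of basis vectors, $U$ sends a subset of $Z$ to the sum of the subsets having one more element. For its transpose $U^t$, on $\mathcal F_{w-1}$ we have
$$U^tU=UU^t+\big(|Z|-2(w-1)\big)\,{\rm id}=UU^t+(d+2)\,{\rm id}.$$
This operator is positive definite. Hence $Uv\neq0$, and \eqref{eq-test} holds for some character $\chi$ of $b$. \qed

\begin{thebibliography}{99}
\small

\bibitem{Ari94}{\sc S. Ariki,} {\it On the semi-simplicity of the Hecke algebra of $(\Z/r\Z)\wr\Sym_n$.} J. Algebra {\bf 169} (1994), 216--225.

\bibitem{Ari96}{\sc S. Ariki,} {\it On the decomposition numbers of the Hecke algebra of $G(m,1,n)$.} J. Math. Kyoto Univ. {\bf 36} (1996), 789--808.

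\bibitem{AK}{\sc S. Ariki and K. Koike,} {\it A Hecke algebra of $(\Z/r\Z)\wr\Sym_n$ and construction of its irreducible representations.} Adv. Math. {\bf 106} (1994), 216--243.

\bibitem{ADS}{\sc M. Auslander, S. Ding and \O. Solberg,} {\it Liftings and weak liftings of modules.} J. Algebra {\bf 156} (1993), 273--317.

\bibitem{BE}{\sc R. Bezrukavnikov and P. Etingof,} {\it Parabolic induction and restriction functors for rational Cherednik algebras.} Selecta Math. (N.S.) {\bf 14} (2009), 397--425.

\bibitem{BHH}{\sc Q. Bin, Y. Han and W. Hu,} {\it Higher cluster tilting objects in locally finite triangulated categories.} arXiv:2607.19916.

\bibitem{CFKKY}{\sc H. X. Chen, M. Fang, O. Kerner, S. Koenig and K. Yamagata,} {\it Rigidity dimension of algebras.} Math. Proc. Cambridge Phil. Soc. {\bf 170} (2021), 417--443.

\bibitem{CX}{\sc H. X. Chen and W. Xing,} {\it Rigidity dimensions of Hochschild extensions of hereditary algebras of type $D$.} J. Pure Appl. Algebra {\bf 226} (2022), 107042.

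\bibitem{DM}{\sc R. Dipper and A. Mathas,} {\it Morita equivalences of Ariki--Koike algebras.} Math. Z. {\bf 240} (2002), 579--610.

\bibitem{FK}{\sc M. Fang and S. Koenig,} {\it Schur functors and dominant dimension.} Trans. Amer. Math. Soc. {\bf 363} (2011), 1555--1576.

\bibitem{FM}{\sc M. Fang and H. Miyachi,} {\it Hochschild cohomology and dominant dimension.} Trans. Amer. Math. Soc. {\bf 371} (2019), 5267--5292.

\bibitem{GP}{\sc M. Geck and G. Pfeiffer,} {\it Characters of finite Coxeter groups and Iwahori--Hecke algebras.} Oxford University Press, 2000.

\bibitem{GGOR}{\sc V. Ginzburg, N. Guay, E. Opdam and R. Rouquier,} {\it On the category $\OO$ for rational Cherednik algebras.} Invent. Math. {\bf 154} (2003), 617--651.

\bibitem{GU}{\sc A. Gyoja and K. Uno,} {\it On the semisimplicity of Hecke algebras.} J. Math. Soc. Japan {\bf 41} (1989), 75--79.

\bibitem{How}{\sc R. B. Howlett,} {\it Normalizers of parabolic subgroups of reflection groups.} J. London Math. Soc. (2) {\bf 21} (1980), 62--80.

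\bibitem{HY}{\sc W. Hu and X. J. Yin,} {\it Rigidity dimensions of self-injective Nakayama algebras.} arXiv:2311.12697.

\bibitem{Kri}{\sc T. Kringeland,} {\it Higher cluster-tilting modules for blocks of finite groups.} arXiv:2611.26445.

\bibitem{Lin}{\sc M. Linckelmann,} {\it Finite generation of Hochschild cohomology of Hecke algebras of finite classical type in characteristic zero.} Bull. London Math. Soc. {\bf 43} (2011), 871--885.

\bibitem{LS}{\sc M. Linckelmann and S. Schroll,} {\it A two-sided $q$-analogue of the Coxeter complex.} J. Algebra {\bf 289} (2005), 128--134.

\bibitem{LM}{\sc S. Lyle and A. Mathas,} {\it Blocks of cyclotomic Hecke algebras.} Adv. Math. {\bf 216} (2007), 854--878.

\bibitem{MM}{\sc G. Malle and A. Mathas,} {\it Symmetric cyclotomic Hecke algebras.} J. Algebra {\bf 205} (1998), 275--293.

\bibitem{Mul}{\sc B. J. M\"uller,} {\it The classification of algebras by dominant dimension.} Canad. J. Math. {\bf 20} (1968), 398--409.

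\bibitem{OAI}{\sc OpenAI,} {\it A counterexample to Tachikawa's second conjecture.} Preprint, September 2026, github.com/openai/math.

\bibitem{Rou}{\sc R. Rouquier,} {\it $q$-Schur algebras and complex reflection groups.} Mosc. Math. J. {\bf 8} (2008), 119--158.

\bibitem{Shan}{\sc P. Shan,} {\it Crystals of Fock spaces and cyclotomic rational double affine Hecke algebras.} Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 44} (2011), 147--182.

\bibitem{Ven}{\sc B. B. Venkov,} {\it Cohomology algebras for some classifying spaces.} Dokl. Akad. Nauk SSSR {\bf 127} (1959), 943--944.

\end{thebibliography}
\end{document}
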